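# Blaschke products with prescribed critical points: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraus and Roth proved that every Blaschke sequence in the unit disk is the critical set of a Blaschke product. We give a short proof that uses no nonlinear differential equation, no conformal metric and no theorem on boundary values. Its main step is that $(1-|f|^2)^2|g|^2+2|H|^2$ is subharmonic whenever $f,g,H$ are holomorphic and $H'=f'g$. The same argument proves Kraus's stronger theorem that every zero set of the Bergman space $A^2_1$ is the critical set of an indestructible Blaschke product.

## 1. Introduction

Let $\mathbb D$ be the unit disk and $\mathbb T$ the unit circle. Sequences $Z=(z_j)$ in $\mathbb D$ may be finite or infinite and may contain repetitions. A holomorphic function *vanishes on $Z$* if its order at each point is at least the number of times that point occurs in $Z$. A function $f$ has *critical set $Z$* if the zeros of $f'$ in $\mathbb D$, counted with multiplicity, are exactly $Z$.

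The main theorem of Kraus and Roth [KR08, Theorem 2.1] is the following.

**Theorem A.** *If $\sum_j(1-|z_j|)<\infty$, then there is a Blaschke product with critical set $(z_j)$.*

We prove it in a stronger form, due to Kraus [K13]. Let $A^2_1$ be the space of holomorphic functions $h$ on $\mathbb D$ with
$$\int_{\mathbb D}|h(z)|^2(1-|z|^2)\,dA(z)<\infty .$$
A Blaschke product $f$ is *indestructible* if $T\circ f$ is a Blaschke product for every automorphism $T$ of $\mathbb D$.

**Theorem B.** *If some $h_0\in A^2_1$, $h_0\not\equiv0$, vanishes on $Z$, then there is an indestructible Blaschke product with critical set $Z$.*

Theorem A follows by taking for $h_0$ the Blaschke product with zeros $Z$, which is bounded and hence lies in $A^2_1$. The hypothesis of Theorem B is also necessary, since derivatives of bounded functions lie in $A^2_1$ by (1) below.

### Previous proofs

For finite $Z$ the theorem is due to Heins [He62, §29], whose proof is topological. The simplest earlier proof of this case that I know is the electrostatic one of Semmler and Wegert [SW19].

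For infinite $Z$ the following routes are known.

1. Kraus and Roth [KR08] solve a sequence of Dirichlet problems for $\Delta u=4|h|^2e^{2u}$ to obtain a solution with infinite boundary values. They recover a holomorphic map by an extension of Liouville's theorem, and finish with the theorems of Fatou, Privalov and Frostman.

2. Kraus [K13] proves Theorem B using the solvability of this equation, Perron's method for conformal pseudometrics, and Liouville's theorem with branch points; see also [KR13]. Ivrii's canonical solutions [I21, I26] give finer information. They too rest on the curvature equation and Liouville's theorem.

3. For Blaschke sequences, a proof can also be assembled from the finite case and a lower bound for the hyperbolic derivative [I19, Lemma 2.3], which is related to Dyakonov's reverse Schwarz–Pick inequality [D13]. Compare the compactness result [IK, Lemma A.1]. Boundary-value theory then shows that a limit of finite solutions is inner, and Frostman's theorem turns it into a Blaschke product. This route depends on the Blaschke condition.

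Bellavita, Nicolau and Stylogiannis [BNS] use Cohn's factorization and Carleson measures to construct a *bounded* function with the critical set of a given Hardy space function.

### What is new

Theorems A and B are known. What is new, to my knowledge, is their proof by the estimate in Lemma 2, which comes from completing a square. We apply this one estimate twice to a limit of finite Blaschke products. The first application shows that the limit is nonconstant. The second shows that the limit is itself a Blaschke product. Inner functions, radial limits and Frostman shifts never enter.

The finite case is proved too, in Lemma 1. Its idea is that of Semmler and Wegert, which goes back to Stieltjes. We work on the circle rather than the line, so the extremal configuration exists by compactness.

Besides first facts of complex analysis, the proof uses only:

- the theorems of Montel and Hurwitz, the Schwarz lemma and Parseval's identity;
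- the fact that the circular means of a smooth function $V$ on $\mathbb D$ with $\Delta V\ge0$ are nondecreasing;
- F. Riesz's factorization [G, Chapter II, §2]: a holomorphic $f\not\equiv0$ with $|f|\le1$ on $\mathbb D$ equals $bS$, where $b$ is a Blaschke product (possibly constant) and $S$ is holomorphic with $0<|S|\le1$.

Sections 2–4 contain the whole proof. The extension of Liouville's theorem in the title of [KR08] is not needed for it, but we give a short independent proof of that result in the appendix.

### Notation

Write
$$M_r[v]=\frac1{2\pi}\int_0^{2\pi}v(re^{it})\,dt .$$
For $H(z)=\sum a_kz^k$ holomorphic in $\mathbb D$, Parseval's identity gives
$$\frac1\pi\int_{\mathbb D}|H'|^2(1-|z|^2)\,dA=\sum_{k\ge1}\frac{k}{k+1}\,|a_k|^2. \tag{1}$$
Thus $H'\in A^2_1$ if and only if $\sum|a_k|^2<\infty$. In particular, the derivative of a bounded holomorphic function lies in $A^2_1$.

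For $h\in A^2_1$ with primitive $H=\sum a_kz^k$, put
$$\varepsilon_h(r)=2\sum_{k\ge1}|a_k|^2(1-r^{2k}).$$
By dominated convergence, $\varepsilon_h(r)\to0$ as $r\to1$.

## 2. Finitely many critical points

**Lemma 1.** *For any $z_1,\dots,z_n\in\mathbb D$ there is a finite Blaschke product $f$ with $f(0)=0$ and critical set $(z_1,\dots,z_n)$.*

*Proof.* Let $p(z)=\prod_{j=1}^n(z-z_j)(1-\bar z_jz)$. Choose $\zeta_0,\dots,\zeta_n\in\mathbb T$ to maximize the continuous function
$$\prod_{k<l}|\zeta_k-\zeta_l|^2\Big/\prod_k|p(\zeta_k)| .$$
The maximum is positive, so the $\zeta_k$ are distinct. Put
$$R(z)=\frac{p(z)}{\prod_{l=0}^n(z-\zeta_l)^2},\qquad R_k(z)=(z-\zeta_k)^2R(z).$$
As a function of its $k$th variable alone, the maximized quantity is a positive constant times $1/|R_k|$. Hence the restriction of $|R_k|$ to $\mathbb T$ has a minimum at $\zeta_k$.

For $z\in\mathbb T$ we have $p(z)=z^n|p(z)|$ and $(z-\zeta_l)^2=-z\zeta_l|z-\zeta_l|^2$. Therefore, on $\mathbb T$ near $\zeta_k$,
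$$R_k(z)=c\,\zeta_k\,|R_k(z)|,\qquad\text{where } c=\frac{(-1)^n}{\zeta_0\cdots\zeta_n}.$$
So along $\mathbb T$ the argument of $R_k$ is constant and its modulus is stationary at $\zeta_k$. It follows that $R_k'(\zeta_k)=0$, that is, $R$ has zero residue at $\zeta_k$. Since $R(\infty)=0$, the partial fraction expansion of $R$ is
$$R(z)=c\sum_{k=0}^n\frac{m_k\zeta_k}{(z-\zeta_k)^2},\qquad m_k=|R_k(\zeta_k)|>0 .$$

Now set
$$F(z)=\sum_{k=0}^n m_k\frac{\zeta_k+z}{\zeta_k-z}.$$
Then $F'=2R/c$, so the critical set of $F$ in $\mathbb D$ is $(z_1,\dots,z_n)$. Also $F(0)>0$, $\operatorname{Re}F>0$ in $\mathbb D$, and $\operatorname{Re}F=0$ on $\mathbb T$ away from the poles. Hence the rational function
$$f=\frac{F-F(0)}{F+F(0)}$$
maps $\mathbb D$ into $\mathbb D$ and $\mathbb T$ into $\mathbb T$, so it is a finite Blaschke product. It vanishes at $0$ and has the same critical set as $F$. ∎

## 3. The estimate

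**Lemma 2.** *Let $f$ be a nonconstant finite Blaschke product, let $g$ be holomorphic in $\mathbb D$, and suppose that $h=f'g\in A^2_1$. Then*
$$M_r\big[(1-|f|^2)^2|g|^2\big]\le\varepsilon_h(r),\qquad 0<r<1 .$$

The point is that the right side depends only on $h$ and $r$.

*Proof.* Let $H=\sum a_kz^k$ be a primitive of $h$, and put
$$W=(1-|f|^2)^2|g|^2=|g|^2-2|fg|^2+|f^2g|^2 .$$
For holomorphic $\Phi$ we have $\frac14\Delta|\Phi|^2=|\Phi'|^2$. Hence
$$
\begin{aligned}
\tfrac14\Delta\big(W+2|H|^2\big)
&=|g'|^2-2|fg'+h|^2+|f|^2|fg'+2h|^2+2|h|^2\\
&=(1-|f|^2)^2|g'|^2-4(1-|f|^2)\operatorname{Re}(fg'\bar h)+4|f|^2|h|^2\\
&=\big|(1-|f|^2)g'-2\bar fh\big|^2\ \ge\ 0 .
\end{aligned}
$$
The circular means of $W+2|H|^2$ are therefore nondecreasing. For $r<\rho<1$ this gives
$$M_r[W]\le M_\rho[W]+2\sum_{k\ge1}|a_k|^2(\rho^{2k}-r^{2k})\le M_\rho[W]+\varepsilon_h(r).$$

It remains to check that $M_\rho[W]\to0$ as $\rho\to1$. The function $f$ is holomorphic across $\mathbb T$. For $\zeta\in\mathbb T$ we have $|f(\zeta)|=1$ and
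$$|f'(\zeta)|=\sum_{f(a)=0}\frac{1-|a|^2}{|\zeta-a|^2}>0 .$$
So near $\mathbb T$ we have $W\le C(1-|z|)^2|h|^2$, with $C$ depending on $f$. Since $k\rho^{k-1}(1-\rho)\le1-\rho^k$,
$$M_\rho[W]\le C\sum_{k\ge1}|a_k|^2\big(k\rho^{k-1}(1-\rho)\big)^2\le C\sum_{k\ge1}|a_k|^2(1-\rho^k)^2\longrightarrow0 .\qquad∎$$

## 4. Proof of Theorems A and B

Finite Blaschke products are indestructible, so by Lemma 1 we may assume that $Z$ is infinite. Let $f_n$ be a finite Blaschke product with $f_n(0)=0$ and critical set $(z_1,\dots,z_n)$. By the Schwarz lemma, $|f_n(z)|\le|z|$. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic map $f:\mathbb D\to\mathbb D$. From now on $n$ runs through this subsequence. We show that $f$ is the required function.

**Step 1: the estimate passes to the limit.** We claim:

> $(*)$ Every $h\in A^2_1$ that vanishes on $Z$ can be written as $h=f'g$, where $g$ is holomorphic in $\mathbb D$ and $M_r\big[(1-|f|^2)^2|g|^2\big]\to0$ as $r\to1$.

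Indeed, $g_n=h/f_n'$ is holomorphic in $\mathbb D$, and Lemma 2 gives
$$(1-r^2)^2M_r\big[|g_n|^2\big]\le M_r\big[(1-|f_n|^2)^2|g_n|^2\big]\le\varepsilon_h(r).$$
By Cauchy's formula, the $g_n$ are locally uniformly bounded. Let $g$ be a locally uniform limit of a further subsequence. Then $h=f'g$, and $M_r[(1-|f|^2)^2|g|^2]\le\varepsilon_h(r)$ for every $r<1$. This proves $(*)$.

**Step 2: $f$ has critical set $Z$.** Applying $(*)$ to $h_0$ shows that $f'\not\equiv0$. Since $h_0\not\equiv0$ vanishes on $Z$, each compact disk in $\mathbb D$ contains only finitely many terms of $Z$. For large $n$, these terms are exactly the zeros of $f_n'$ in that disk. By Hurwitz's theorem, the zeros of $f'$ are exactly $Z$, with the correct multiplicities.

**Step 3: $f$ is a Blaschke product.** Take a square root of the zero-free factor in Riesz's factorization. This gives $f=b\varphi^2$, where $b$ is a Blaschke product and $\varphi$ is holomorphic with $0<|\varphi|\le1$. Consider
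$$h=\frac{f'}{\varphi}=\varphi\,b'+2b\,\varphi' .$$
This function vanishes on $Z$ by Step 2. It lies in $A^2_1$, because $|h|\le|b'|+2|\varphi'|$ and $b',\varphi'\in A^2_1$ by (1). So $(*)$ applies, and necessarily $g=1/\varphi$.

Since $|f|^2\le|\varphi|$, the mean value property of $1/\varphi$ and the Cauchy–Schwarz inequality give
$$\frac1{|\varphi(0)|}-1\le M_r\!\left[\frac{1-|\varphi|}{|\varphi|}\right]\le M_r\!\left[\frac{1-|f|^2}{|\varphi|}\right]\le\Big(M_r\big[(1-|f|^2)^2|g|^2\big]\Big)^{1/2}.$$
The right side tends to $0$ as $r\to1$, so $|\varphi(0)|=1$. By the maximum principle, $\varphi$ is a unimodular constant. Thus $f$ is a Blaschke product with critical set $Z$. In particular, Theorem A is proved.

Finally, let $T$ be an automorphism of $\mathbb D$. Then $T\circ f$ has critical set $Z$. Since $1-|T(w)|^2=|T'(w)|(1-|w|^2)$, it also satisfies $(*)$, with $g/(T'\circ f)$ in place of $g$. Step 3 used only these two properties of the map $f:\mathbb D\to\mathbb D$. Hence $T\circ f$ is a Blaschke product, and Theorem B is proved. ∎

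## Appendix. The extension of Liouville's theorem

The other principal result of [KR08] is Theorem C below. It is proved there using real analyticity of $u$ together with Riccati, Briot–Bouquet and Schwarzian equations. References to other proofs are given in [K13, §2.2].

The proof below uses the standard zero-curvature form of the equation, familiar from moving frames and Higgs bundles (compare [Hi87]). I claim no novelty for this device. Its advantage is that the zeros of $h$ need no special treatment.

**Theorem C.** *Let $\Omega\subseteq\mathbb C$ be a simply connected domain, let $h\not\equiv0$ be holomorphic on $\Omega$, and let $u$ be a real $C^2$ solution of $\Delta u=4|h|^2e^{2u}$ on $\Omega$. Then there is a holomorphic $f:\Omega\to\mathbb D$ with*
$$\frac{|f'|}{1-|f|^2}=|h|e^u .$$
*It is unique up to postcomposition with an automorphism of $\mathbb D$.*

*Proof.* We use the Frobenius theorem for linear systems, in the following form. Let $A\,dz+B\,d\bar z$ be a $C^1$ one-form on a simply connected domain, with values in the Lie algebra of a matrix Lie group. If $A_{\bar z}-B_z+AB-BA=0$, then the system $G_z=AG$, $G_{\bar z}=BG$ has a solution with values in that group.

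Put $k=he^u$ and
$$A=\begin{pmatrix}-u_z/2&k\\0&u_z/2\end{pmatrix},\qquad B=\begin{pmatrix}u_{\bar z}/2&0\\\bar k&-u_{\bar z}/2\end{pmatrix}.$$
The form $A\,dz+B\,d\bar z$ is traceless, with imaginary diagonal entries and conjugate off-diagonal entries. So it takes values in $\mathfrak{su}(1,1)$. Using $k_{\bar z}=u_{\bar z}k$, we find
$$A_{\bar z}-B_z+AB-BA=\big(|k|^2-u_{z\bar z}\big)\begin{pmatrix}1&0\\0&-1\end{pmatrix}=0 .$$
Hence there is a solution
$$G=\begin{pmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{pmatrix},\qquad|\alpha|^2-|\beta|^2=1 .$$
The first rows of the two equations read
$$(\alpha,\beta)_{\bar z}=\tfrac12u_{\bar z}\,(\alpha,\beta),\qquad(\alpha,\beta)_z=-\tfrac12u_z\,(\alpha,\beta)+k\,(\bar\beta,\bar\alpha).$$
Thus $f=\beta/\alpha$ satisfies $f_{\bar z}=0$, $f'=k/\alpha^2$ and $1-|f|^2=1/|\alpha|^2>0$. This proves existence.

For uniqueness, let $f$ and $\tilde f$ be two solutions, and choose $z_0$ with $h(z_0)\ne0$. After postcomposing with automorphisms, we may assume $f(z_0)=\tilde f(z_0)=0$. Near $0$, the function $\psi=\tilde f\circ f^{-1}$ is holomorphic, with $\psi(0)=0$ and
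$$|\psi'(w)|^2(1-|w|^2)^2=(1-|\psi(w)|^2)^2 .$$
Expand both sides in powers of $w$ and $\bar w$. The terms free of $\bar w$ give $\psi'(w)\overline{\psi'(0)}=1$. So $\psi$ is a rotation, and by the identity theorem $\tilde f=\psi\circ f$ on all of $\Omega$. ∎
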